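\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\states}{\mathfrak{S}}
\newcommand{\Aop}{\overline{\pi}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
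\newcommand{\vtx}[4]{{\setlength{\arraycolsep}{1.5pt}\begin{array}{ccc} & #2 & \\ #1 & + & #3 \\ & #4 & \end{array}}}

\begin{document}

\title[Demazure atoms without the Yang--Baxter equation]{Lattice models for $\Sp_{2n}$ and $\SO_{2n+1}$ Demazure atoms and characters without the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buciumas and Scrimshaw proved that two colored U-turn lattice models compute the Demazure atoms and the Demazure characters of $\Sp_{2n}$ and $\SO_{2n+1}$.
We give a short proof of both theorems that uses no $R$-matrix and no computer calculation.
We commute the Demazure operator of the longest Weyl group element past a dominant monomial, and we find that the resulting terms are the uncolored states.
The two theorems are the expansions of this one identity in the two standard bases of the $0$-Hecke algebra.
\end{abstract}

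\maketitle

\section{Introduction}
\label{sec:intro}

The usual way to evaluate the partition function of a lattice model is to find an $R$-matrix, move it through the lattice by the Yang--Baxter equation, and solve the functional equations that result~\cite{Baxter82}.
Borodin and Wheeler~\cite{BW22} applied this method to nonsymmetric polynomials, using models whose paths carry colors.
Colored five-vertex models then gave the Demazure atoms of type $A$ in work of Brubaker, Buciumas, Bump, and Gustafsson~\cite{BBBG21}, and their K-theoretic analogs in work of Buciumas, Scrimshaw, and Weber~\cite{BSW20}.

Buciumas and Scrimshaw~\cite{BS22} extended this to Cartan types $X \in \{B, C\}$, starting from the U-turn model of Ivanov~\cite{Ivanov12}.
For a partition $\lambda$ and a signed permutation $w$, they defined models $\overline{\states}^X_{\lambda,w}$ and $\states^X_{\lambda,w}$ and proved
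\begin{equation}
\label{eq:main}
Z(\overline{\states}^X_{\lambda,w}; \zz) = \zz^{\rho} A_w(\zz,\lambda),
\qquad\qquad
Z(\states^X_{\lambda,w}; \zz) = \zz^{\rho} D_w(\zz,\lambda),
\end{equation}
where $A_w$ is the Demazure atom and $D_w$ is the Demazure character.
Their proof uses four $R$-matrices, three Yang--Baxter equations checked by computer, a reflection equation, unitarity relations, and a case analysis in place of the fish equation.
Gustafsson and Westerlund~\cite{GW25} later solved the missing fourth Yang--Baxter equation.
Related U-turn models, also studied through $R$-matrices, are due to Zhong~\cite{Zhong21}.

Our aim is to prove~\eqref{eq:main}, for all $\lambda$ and $w$ and in both types, with none of these tools.
From the theory of Demazure operators $\pi_i$ and $\Aop_i = \pi_i - 1$ we assume only the quadratic and braid relations.

The proof computes the composite operator $\pi_{w_0} \zz^{\lambda}$, where $\zz^{\lambda}$ acts by multiplication, in two ways.
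The product rule for $\pi_i$ gives
\begin{equation}
\label{eq:intro_leibniz}
\pi_{w_0} \zz^{\lambda} = \sum_{w} A_w(\zz^{-1},\lambda)\, \pi_{w w_0} = \sum_{w} D_w(\zz^{-1},\lambda)\, \Aop_{w w_0}.
\end{equation}
Alternatively, we can move $\pi_{w_0}$ past $\zz^{\lambda}$ one letter at a time, using a single three-term relation (Lemma~\ref{lemma:step}).
This produces one term for each uncolored state, consisting of its weight and a product of operators $\pi_j$, one for each place where two paths touch or a path takes a U-turn.
The rules for the colors at these places are the matrices of $\pi_j$ in the bases $(\pi_v)$ and $(\Aop_v)$.
Comparing coefficients gives~\eqref{eq:main}.

Several ingredients have a history.
The algebra in which we compute is that of Kostant and Kumar~\cite{KK90}.
Commuting Demazure operators past monomials is how Pittie and Ram~\cite{PR99} obtained their Chevalley formula in K-theory (see also~\cite{LP07}).
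Equation~\eqref{eq:intro_leibniz} and Lemma~\ref{lemma:step} are formulas of this kind, and we claim no novelty for the former.
Reading a Weyl group element from the equalities in a Gelfand--Tsetlin pattern is familiar in type $A$ from Kogan faces~\cite{KST12} and from~\cite{BBBG21}.
The closest result to our pattern formula is due to Fujita~\cite{Fujita22}, who describes opposite Demazure crystals as unions of faces of string polytopes; in type $C$ these include the polytopes of symplectic patterns~\cite{Littelmann98}.
That approach rests on the theory of crystal bases.
Yang~\cite{Yang25} gives a crystal-theoretic treatment of the type $A$ lattice models.
Our contribution is the direct derivation of the U-turn models from the operator $\pi_{w_0}\zz^{\lambda}$.

Section~\ref{sec:background} fixes notation and proves~\eqref{eq:intro_leibniz}.
Section~\ref{sec:atoms} recalls the atom model and proves the first identity in~\eqref{eq:main}, and Section~\ref{sec:characters} proves the second.
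Section~\ref{sec:keys} records the consequence for keys of Proctor patterns.

\section{Background}
\label{sec:background}

Let $G$ be $\SO_{2n+1}$ (type $B$) or $\Sp_{2n}$ (type $C$), and let $F = \CC(z_1,\dotsc,z_n)$.
The Weyl group $W$ acts on $F$: for $i<n$ the simple reflection $s_i$ exchanges $z_i$ and $z_{i+1}$, and $s_n$ inverts $z_n$.
The simple roots are given by $\zz^{\alpha_i} = z_i/z_{i+1}$ for $i<n$, and by $\zz^{\alpha_n} = z_n$ in type $B$ and $\zz^{\alpha_n} = z_n^2$ in type $C$.
We write $e$ for the identity of $W$, and $s_i v > v$ when $s_i v$ is longer than $v$.
The longest element $w_0$ has length $n^2$ and acts by $f \mapsto f^* := f(z_1^{-1},\dotsc,z_n^{-1})$.
For the basic facts on Coxeter groups used below, see~\cite{BB05}.

\subsection{Demazure operators}

Define
\[
\Aop_i(f) = \frac{f - s_i(f)}{\zz^{\alpha_i} - 1},
\qquad\qquad
\pi_i = \Aop_i + 1.
\]
These operators satisfy $\pi_i \Aop_i = \Aop_i \pi_i = 0$, and each of the two families satisfies the braid relations (see~\cite[Ch.~25]{Bump13} and~\cite{BBBG21}).
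So $\pi_v$ and $\Aop_v$ are well defined as products along any reduced word for $v \in W$.
Whenever $s_i v > v$, it follows that
\begin{subequations}
\label{eq:hecke}
\begin{align}
\label{eq:hecke_pi}
\pi_i \pi_v & = \pi_{s_i v}, & \pi_i \pi_{s_i v} & = \pi_{s_i v}, \\
\label{eq:hecke_atom}
\pi_i \Aop_v & = \Aop_v + \Aop_{s_i v}, & \pi_i \Aop_{s_i v} & = 0.
\end{align}
\end{subequations}
A dominant weight of $G$ is a partition $\lambda = (\lambda_1 \geq \dotsb \geq \lambda_n \geq 0)$.
The \defn{Demazure atom} is $A_w(\zz,\lambda) = \Aop_w(\zz^{\lambda})$, and the \defn{Demazure character} is $D_w(\zz,\lambda) = \pi_w(\zz^{\lambda})$.

\subsection{Signed permutations and colors}

We use the ordered colors
\[
c_1 > c_2 > \dotsb > c_n > \overline{c}_n > \dotsb > \overline{c}_2 > \overline{c}_1,
\]
with $\overline{\overline{c}} = c$.
The group $W$ acts on words of $n$ colors: $s_i$ exchanges the entries in places $i$ and $i+1$, and $s_n$ replaces the last entry $d$ by $\overline{d}$.
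Put $\cc = (c_1,\dotsc,c_n)$.
The word $v\cc = (d_1,\dotsc,d_n)$ determines $v$, and the usual description of descents of signed permutations reads
\begin{equation}
\label{eq:ascent}
s_i v > v \iff d_i > d_{i+1} \quad (i<n),
\qquad\qquad
s_n v > v \iff d_n \text{ is unbarred}.
\end{equation}

\subsection{The product rule}

We identify $f \in F$ with the operator of multiplication by $f$.
Thus $\pi_i f$ is a composite of operators, whereas $\pi_i(f)$ is an element of $F$.
The definitions give the product rule
\begin{equation}
\label{eq:product}
\Aop_i f = \Aop_i(f) + s_i(f)\, \Aop_i,
\qquad\qquad
\pi_i f = \pi_i(f) + s_i(f)\, \Aop_i.
\end{equation}
In particular, $\pi_i$ commutes with every $f$ fixed by $s_i$.

The elements of $W$ are distinct automorphisms of $F$, so they are linearly independent over $F$.
Both $\pi_v$ and $\Aop_v$ equal $h_v v$ plus an $F$-linear combination of shorter elements, with the same nonzero $h_v \in F$.
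Hence $(\pi_v)_{v \in W}$ and $(\Aop_v)_{v \in W}$ are two bases of the algebra $\bigoplus_{v \in W} F v$, with coefficients written on the left.

\begin{lemma}
\label{lemma:leibniz}
For every $f \in F$, we have
\[
\pi_{w_0} f = \sum_{w \in W} \Aop_w(f)^*\, \pi_{w w_0} = \sum_{w \in W} \pi_w(f)^*\, \Aop_{w w_0}.
\]
\end{lemma}

\begin{proof}
Write $\pi_{w_0} f = \sum_w a_w^* \pi_{w w_0} = \sum_w b_w^* \Aop_{w w_0}$.
The coefficient of $w_0$ shows that $a_e = b_e = f$.
Suppose $s_i w > w$, so that $s_i w w_0 < w w_0$.
Multiply both expansions on the left by $\Aop_i$, which kills $\pi_{w_0}$.
By~\eqref{eq:product} and~\eqref{eq:hecke}, the coefficients of $\pi_{w w_0}$ and of $\Aop_{w w_0}$ give, respectively,
\[
\Aop_i(a_w^*) + s_i(a_{s_i w}^*) = 0,
\qquad\qquad
\Aop_i(b_w^*) + s_i(b_{s_i w}^* - b_w^*) = 0.
\]
Since $s_i\bigl(\Aop_i(g^*)\bigr) = -\Aop_i(g)^*$ for all $g \in F$, these equations say that $a_{s_i w} = \Aop_i(a_w)$ and $b_{s_i w} = \pi_i(b_w)$.
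The claim follows by induction on the length of $w$.
\end{proof}

\section{The lattice model for Demazure atoms}
\label{sec:atoms}

We recall the model $\overline{\states}^X_{\lambda,w}$ of~\cite[\S3]{BS22}.
Take a grid with $2n$ rows and $m \geq \lambda_1 + n$ columns, the columns being numbered $0,1,\dotsc,m-1$ from the right.
Counting from the top, row $2i-1$ is a $\Gamma$ row with parameter $z_i$, and row $2i$ is a $\Delta$ row with parameter $z_i^{-1}$.
A U-turn with parameter $z_i$ joins the right ends of these two rows.

A \defn{state} labels each edge by a color or by $0$; we call the edge \defn{occupied} or \defn{empty} accordingly.
Let $\rho = (n-1,\dotsc,1,0)$.
On the boundary, the top edge of column $\lambda_j + \rho_j$ has color $c_j$, and the left edges of the $\Delta$ rows spell the word $w w_0 \cc$ from top to bottom.
All other boundary edges are empty.
A state is \defn{admissible} if each vertex and U-turn appears in Figure~\ref{fig:weights}, where
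\[
\kappa(z) = 1 + z \quad \text{in type } B,
\qquad\qquad
\kappa(z) = 1 \quad \text{in type } C.
\]
Its weight is the product of the listed weights, each evaluated at the parameter of the row or U-turn.
The \defn{partition function} $Z(\overline{\states}^X_{\lambda,w}; \zz)$ is the sum of the weights of the admissible states.

\begin{figure}[ht]
\[
\begin{array}{c@{\qquad}ccccccc}
\toprule
& \mathtt{a}_1 & \mathtt{a}_2 & \mathtt{a}_2^{\dagger} & \mathtt{a}_2^{\circ} & \mathtt{b}_2 & \mathtt{c}_1 & \mathtt{c}_2 \\
\midrule
\Gamma & \vtx{0}{0}{0}{0} & \vtx{c'}{c}{c}{c'} & \vtx{c}{c'}{c}{c'} & \vtx{d}{d}{d}{d} & \vtx{d}{0}{d}{0} & \vtx{0}{d}{d}{0} & \vtx{d}{0}{0}{d} \\
\text{weight} & 1 & z & z & z & z & 1 & z \\
\midrule
\Delta & \vtx{0}{0}{0}{0} & \vtx{c'}{c'}{c}{c} & \vtx{c'}{c}{c'}{c} & \vtx{d}{d}{d}{d} & \vtx{d}{0}{d}{0} & \vtx{d}{d}{0}{0} & \vtx{0}{0}{d}{d} \\
\text{weight} & z & 1 & 1 & 1 & 1 & 1 & z \\
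\bottomrule
\end{array}
\]
\[
\begin{array}{c@{\qquad}ccc}
\toprule
\text{U-turn} & \mathtt{k}_1 & \mathtt{k}_2 & \mathtt{k}_3 \\
\midrule
(\text{upper edge}, \text{lower edge}) & (0,0) & (u,\overline{u}) & (\overline{u},\overline{u}) \\
\text{weight} & z^{-2}\kappa(z) & 1 & 1 \\
\bottomrule
\end{array}
\]
\caption{The weights of the atom model. Here $c > c'$, the color $d$ is arbitrary, and $u$ is unbarred.}
\label{fig:weights}
\end{figure}

\begin{remark}
Our order on the colors and our action of $W$ on places are those used in the figures and worked examples of~\cite{BS22}.
The text of the arXiv version lists the colors in the opposite order, under which its pictured ground state would not be admissible.
\end{remark}

The states will be indexed by patterns, which we define recursively.
Put $\lambda_{n+1} = 0$.
A \defn{Proctor pattern} $P \in \PP_{\lambda}$ consists of integer sequences $\mu = (\mu_1,\dotsc,\mu_n)$ and $\nu = (\nu_2,\dotsc,\nu_n)$ with
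\begin{equation}
\label{eq:interlace}
\lambda_j \geq \mu_j \geq \lambda_{j+1} \quad (1 \leq j \leq n),
\qquad\qquad
\mu_j \geq \nu_{j+1} \geq \mu_{j+1} \quad (1 \leq j < n),
\end{equation}
together with a pattern $P' \in \PP_{\nu}$ of rank $n-1$ on the indices $2,\dotsc,n$.
Let $|\cdot|$ denote the sum of the entries, and let $[\,\cdot\,]$ be $1$ if the enclosed statement holds and $0$ otherwise.
The \defn{weight} of $P$ is
\begin{equation}
\label{eq:wt}
\wt(P) = z_1^{|\lambda| - 2|\mu| + |\nu|}\, \kappa(z_1)^{[\mu_n > 0]}\, \wt(P').
\end{equation}
The \defn{word} of $P$ lists the $j$ with $\mu_j = \lambda_{j+1}$ in increasing order, then the $j<n$ with $\nu_{j+1} = \mu_j$ in decreasing order, and then the word of $P'$.
In rank $0$ there is one pattern, with weight $1$ and empty word.
If $P$ has word $(j_1,\dotsc,j_{\ell})$, we set
\[
\pi_P = \pi_{j_{\ell}} \dotsm \pi_{j_2} \pi_{j_1}.
\]

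\subsection{Skeletons}
\label{sec:skeletons}

A \defn{skeleton} is a choice of occupied edges that agrees with the boundary conditions and with Figure~\ref{fig:weights} when colors are ignored.
The set of skeletons does not depend on $w$.
The weight of an admissible state depends only on its skeleton: a $\Gamma$ vertex contributes its parameter exactly when its left edge is occupied, and a $\Delta$ vertex does so exactly when its left edge is empty.

We split a skeleton into $n$ noncrossing \defn{strands}, numbered from left to right along the top.
They travel downward, to the right in $\Gamma$ rows, and to the left in $\Delta$ rows.
At a vertex with four occupied edges, we join left to bottom and top to right in a $\Gamma$ row, and top to left and right to bottom in a $\Delta$ row.
A \defn{contact} is such a vertex or an occupied U-turn.
Its \defn{index} is $j$ if strands $j$ and $j+1$ meet there, and $n$ if it is a U-turn.
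We order the contacts by going right along the first row, around the U-turn, left along the second row, and likewise through the later pairs of rows.

The bijection in the next lemma is the standard one (compare~\cite{Ivanov12} and~\cite[\S5]{BS22}).

\begin{lemma}
\label{lemma:skeleton}
Skeletons are in bijection with $\PP_{\lambda}$.
The skeleton of $P$ has weight $\zz^{\rho}\wt(P)$, and the indices of its contacts spell the word of $P$.
\end{lemma}

\begin{proof}
By induction on $n$, it is enough to examine the first two rows.
Regard the U-turn as column $-1$, and put $p_j = \lambda_j + n - j$ for $1 \leq j \leq n+1$.
No strand can cross a row vertically.
So strand $j$ enters the $\Gamma$ row in column $p_j$ and leaves it in a column $q_j$ with $p_j > q_j \geq p_{j+1}$.
In the $\Delta$ row, strand $1$ must exit through the left boundary, and strand $j \geq 2$ turns down in a column $r_j$ with $q_{j-1} \geq r_j > q_j$.
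Every such choice of the $q_j$ and $r_j$ is allowed.
On writing
\[
q_j = \mu_j + n - j - 1,
\qquad\qquad
r_j = \nu_j + n - j,
\]
these inequalities become~\eqref{eq:interlace}, and the remaining rows form a skeleton of rank $n-1$ for $\nu$.
The contacts occur where $q_j = p_{j+1}$ and where $r_{j+1} = q_j$, that is, where $\mu_j = \lambda_{j+1}$ and where $\nu_{j+1} = \mu_j$.
They are met in the order defining the word of $P$.

Let $\delta = [\mu_n = 0]$, which is $1$ exactly when the U-turn is occupied.
The number of $\Gamma$ vertices with occupied left edge is
\[
\sum_{j=1}^n (p_j - q_j) - \delta = |\lambda| - |\mu| + n - \delta.
\]
The number of $\Delta$ vertices with empty left edge is
\[
m - \Bigl( (m - q_1) + \sum_{j=2}^n (r_j - q_j) - \delta \Bigr) = |\mu| - |\nu| - 1 + \delta.
\]
The U-turn has weight $\bigl(z_1^{-2}\kappa(z_1)\bigr)^{1-\delta}$.
Together these give $z_1^{n-1}\, z_1^{|\lambda| - 2|\mu| + |\nu|}\, \kappa(z_1)^{1-\delta}$, as required.
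\end{proof}

\begin{lemma}
\label{lemma:coloring}
The skeleton of $P$ underlies one admissible state of $\overline{\states}^X_{\lambda,w}$ if $\pi_P = \pi_{w w_0}$, and none otherwise.
\end{lemma}

\begin{proof}
Go through the contacts in order and record the current colors $(d_1,\dotsc,d_n)$ of the strands, a strand that has exited keeping its last color.
This word begins as $\cc$, changes only at contacts, and ends as the left boundary.
At a contact of index $j<n$, in either kind of row, $\mathtt{a}_2^{\dagger}$ takes $(d_j,d_{j+1}) = (c,c')$ to $(c',c)$, and $\mathtt{a}_2$ takes $(c',c)$ to itself.
At a U-turn, $\mathtt{k}_2$ takes $d_n = u$ to $\overline{u}$, and $\mathtt{k}_3$ takes $\overline{u}$ to itself.
So the word always has the form $v\cc$, and $\mathtt{a}_2^{\circ}$ never occurs.
By~\eqref{eq:ascent}, a contact of index $j$ replaces $v$ by the longer of $v$ and $s_j v$.
By~\eqref{eq:hecke_pi}, this replaces $\pi_v$ by $\pi_j \pi_v$.
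The coloring is therefore forced, and it ends at the word $v\cc$ with $\pi_v = \pi_P$.
\end{proof}

\subsection{Sweeping}
\label{sec:sweep}

We now find the same patterns inside $\pi_{w_0}\zz^{\lambda}$.
Put
\begin{align*}
(i_1,\dotsc,i_{2n-1}) & = (1,\dotsc,n-1,n,n-1,\dotsc,1), \\
(y_1,\dotsc,y_{2n}) & = (z_1,\dotsc,z_n,z_n^{-1},\dotsc,z_1^{-1}),
\end{align*}
so that $s_{i_k}$ exchanges $y_k$ and $y_{k+1}$, and let $t = y_{2n} = z_1^{-1}$.
Let $w_0'$ be the longest element of $\langle s_2,\dotsc,s_n \rangle$.
The product $s_{i_{2n-1}} \dotsm s_{i_1}$ inverts $z_1$ and fixes the other variables.
Hence $w_0 = w_0'\, s_{i_{2n-1}} \dotsm s_{i_1}$, and this factorization is reduced because $n^2 = (n-1)^2 + (2n-1)$.
Define
\[
Q_k = \pi_{w_0'}\, \pi_{i_{2n-1}} \dotsm \pi_{i_{k+1}} \pi_{i_k} \quad (1 \leq k \leq 2n),
\qquad\qquad
Q_{2n+1} = 0.
\]
Thus $Q_1 = \pi_{w_0}$ and $Q_{2n} = \pi_{w_0'}$.
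Finally, let $\epsilon_k = 1$ if $X = B$ and $k = n$, and let $\epsilon_k = 0$ otherwise.

\begin{lemma}
\label{lemma:step}
For $1 \leq k \leq 2n$, we have
\begin{equation}
\label{eq:step}
Q_k = t\, Q_k\, y_k^{-1} + (1 + \epsilon_k t)\, Q_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
We use descending induction on $k$.
The case $k = 2n$ says that $z_1$ commutes with $\pi_{w_0'}$.
For $k < 2n$, we claim that
\begin{equation}
\label{eq:two_facts}
\pi_{i_k}\, y_k^{-1} = y_{k+1}^{-1}\, \Aop_{i_k} - \epsilon_k,
\qquad\qquad
Q_{k+2}\, \Aop_{i_k} = 0.
\end{equation}
If $\epsilon_k = 0$, then $\zz^{\alpha_{i_k}} = y_k / y_{k+1}$, and so $\pi_{i_k}(y_k^{-1}) = 0$.
In type $B$ we have $\pi_n(z_n^{-1}) = -1$.
So the first identity is a case of~\eqref{eq:product}.

The second identity is trivial for $k = 2n-1$.
Otherwise $Q_{k+2} = \pi_{w_0 x}$ with $x = s_{i_1} \dotsm s_{i_{k+1}}$.
No braid move applies to this reduced word, so it is the only reduced word for $x$.
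Since $i_{k+1} \neq i_k$, we get $x s_{i_k} > x$.
Hence $w_0 x$ has a reduced word ending in $i_k$, and $\pi_{i_k} \Aop_{i_k} = 0$ proves the claim.

Now $Q_k = Q_{k+1}\pi_{i_k}$, so~\eqref{eq:two_facts} and the induction hypothesis give
\begin{align*}
t\, Q_k\, y_k^{-1} + \epsilon_k t\, Q_{k+1}
& = t\, Q_{k+1}\, y_{k+1}^{-1}\, \Aop_{i_k}
= \bigl( Q_{k+1} - (1 + \epsilon_{k+1} t)\, Q_{k+2} \bigr) \Aop_{i_k} \\
& = Q_{k+1}\, \Aop_{i_k}
= Q_k - Q_{k+1}. \qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{prop:sweep}
For every partition $\lambda$, we have
\[
\pi_{w_0} \zz^{\lambda} = \sum_{P \in \PP_{\lambda}} \wt(P)^*\, \pi_P.
\]
\end{proposition}

\begin{proof}
Let $k < 2n$, let $M$ be a Laurent monomial, and suppose that $s_{i_k}$ fixes $M y_k^{-r}$ for some $r \geq 0$.
Apply~\eqref{eq:step} $r$ times.
In the last term, write $Q_k = Q_{k+1}\pi_{i_k}$ and commute $\pi_{i_k}$ past $M y_k^{-r}$.
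The result is
\begin{equation}
\label{eq:iterate}
Q_k M = (1 + \epsilon_k t) \sum_{a=0}^{r-1} t^a\, Q_{k+1}\, M y_k^{-a} \; + \; t^r\, Q_{k+1}\, M y_k^{-r}\, \pi_{i_k}.
\end{equation}
Starting from $Q_1 \zz^{\lambda}$, we apply~\eqref{eq:iterate} to every term, for $k = 1,\dotsc,2n-1$ in turn.
\begin{enumerate}
\item Let $k = j$ with $j = 1,\dotsc,n$.
Here $M$ has exponents $(\mu_1,\dotsc,\mu_{j-1},\lambda_j,\dotsc,\lambda_n)$, and we take $r = \lambda_j - \lambda_{j+1}$.
The exponent of $z_j$ drops to any $\mu_j$ with $\lambda_j \geq \mu_j \geq \lambda_{j+1}$, with coefficient $t^{\lambda_j - \mu_j}$.
A factor $\pi_j$ appears just to the right of the monomial exactly when $\mu_j = \lambda_{j+1}$.
For $j = n$ there is an extra coefficient $\kappa(t)^{[\mu_n > 0]}$.
\item Let $k = 2n - j$ with $j = n-1,\dotsc,1$, so that $y_k^{-1} = z_{j+1}$.
Here $M$ has exponents $(\mu_1,\dotsc,\mu_{j+1},\nu_{j+2},\dotsc,\nu_n)$, and we take $r = \mu_j - \mu_{j+1}$.
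The exponent of $z_{j+1}$ rises to any $\nu_{j+1}$ with $\mu_j \geq \nu_{j+1} \geq \mu_{j+1}$, with coefficient $t^{\nu_{j+1} - \mu_{j+1}}$.
A factor $\pi_j$ appears just to the right of the monomial exactly when $\nu_{j+1} = \mu_j$.
\end{enumerate}
We are left with $Q_{2n}\, z_1^{\mu_1} \zz^{\nu} = t^{-\mu_1} \pi_{w_0'}\, \zz^{\nu}$, where $\zz^{\nu} = z_2^{\nu_2} \dotsm z_n^{\nu_n}$.
Collecting the powers of $t$ gives
\[
\pi_{w_0} \zz^{\lambda} = \sum_{\mu,\nu} t^{|\lambda| - 2|\mu| + |\nu|}\, \kappa(t)^{[\mu_n > 0]}\; \pi_{w_0'}\, \zz^{\nu}\; H_{\mu,\nu}.
\]
The sum is over the solutions of~\eqref{eq:interlace}, and $H_{\mu,\nu}$ is the product of the factors $\pi_j$ that appeared, with later ones further left.
By induction on $n$, the case $n = 0$ being trivial, $\pi_{w_0'} \zz^{\nu} = \sum_{P' \in \PP_{\nu}} \wt(P')^* \pi_{P'}$.
Since $\pi_{P'} H_{\mu,\nu} = \pi_P$ and $t = z_1^*$, the claim follows from~\eqref{eq:wt}.
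\end{proof}

\subsection{The atom theorem}

We can now prove the first main theorem of~\cite{BS22}.

\begin{theorem}
\label{thm:atom}
Let $X \in \{B,C\}$, let $\lambda$ be a partition with at most $n$ parts, and let $w \in W$.
Then
\[
Z(\overline{\states}^X_{\lambda,w}; \zz) = \zz^{\rho} A_w(\zz,\lambda).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemma:skeleton} and~\ref{lemma:coloring}, Proposition~\ref{prop:sweep}, and Lemma~\ref{lemma:leibniz}, in that order,
\[
\sum_{w} \bigl( \zz^{-\rho} Z(\overline{\states}^X_{\lambda,w}; \zz) \bigr)^* \pi_{w w_0}
= \sum_{P \in \PP_{\lambda}} \wt(P)^*\, \pi_P
= \pi_{w_0} \zz^{\lambda}
= \sum_{w} A_w(\zz,\lambda)^*\, \pi_{w w_0}.
\]
Compare the coefficients of $\pi_{w w_0}$.
\end{proof}

\begin{example}
Take $n = 2$, $\lambda = (2,1)$, and $w = s_1 s_2$, so that $\pi_{w w_0} = \pi_2 \pi_1$.
Three patterns have $\pi_P = \pi_2 \pi_1$.
Writing $\mu'_2$ for the bottom entry of the pattern, they are
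\[
\begin{array}{ccccc}
\toprule
\mu & \nu_2 & \mu'_2 & \text{word} & \wt(P) \\
\midrule
(1,0) & 0 & 0 & (1,2,2) & z_1 \\
(1,1) & 1 & 0 & (1,1,2) & \kappa(z_1)\, z_2 \\
(2,1) & 2 & 0 & (1,2) & \kappa(z_1)\, z_1^{-1} z_2^2 \\
\bottomrule
\end{array}
\]
In both types, the weights add up to $\Aop_1\bigl(\Aop_2(z_1^2 z_2)\bigr) = z_1 + \kappa(z_1)(z_2 + z_1^{-1} z_2^2)$.
\end{example}

\section{The lattice model for Demazure characters}
\label{sec:characters}

The model $\states^X_{\lambda,w}$ of~\cite[\S4]{BS22} has the same grid and boundary conditions.
In it, the vertices $\mathtt{a}_2$ and the U-turn $\mathtt{k}_3$ are replaced by
\[
\mathtt{a}_2' \text{ for } \Gamma\colon\ \vtx{c}{c'}{c'}{c},
\qquad\qquad
\mathtt{a}_2' \text{ for } \Delta\colon\ \vtx{c}{c}{c'}{c'},
\qquad\qquad
\mathtt{k}_3'\colon\ (u,u),
\]
with weights $z$, $1$, and $1$, respectively.
Again $c > c'$ and $u$ is unbarred.
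(We read $\mathtt{a}_2'$ from the colors drawn in~\cite{BS22}; in the arXiv version its letter labels repeat those of $\mathtt{a}_2$.)
The second main theorem of~\cite{BS22} now follows by changing basis.

\begin{theorem}
\label{thm:character}
Let $X \in \{B,C\}$, let $\lambda$ be a partition with at most $n$ parts, and let $w \in W$.
Then
\[
Z(\states^X_{\lambda,w}; \zz) = \zz^{\rho} D_w(\zz,\lambda).
\]
\end{theorem}

\begin{proof}
The skeletons and their weights are unchanged, so Lemma~\ref{lemma:skeleton} applies.
Follow the word $v\cc$ of colors as in Lemma~\ref{lemma:coloring}, and consider a contact of index $j$.
If $s_j v > v$, there are two ways to continue: $\mathtt{a}_2^{\dagger}$ or $\mathtt{k}_2$ leads to $s_j v$, while $\mathtt{a}_2'$ or $\mathtt{k}_3'$ leads to $v$.
If $s_j v < v$, there is no way to continue.
By~\eqref{eq:hecke_atom}, this is the rule for expanding $\pi_j \Aop_v$ in the basis $(\Aop_v)_{v \in W}$.
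As we start from $\Aop_e = 1$, the number of admissible states of $\states^X_{\lambda,w}$ over the skeleton of $P$ is the coefficient of $\Aop_{w w_0}$ in $\pi_P$.
Proposition~\ref{prop:sweep} and Lemma~\ref{lemma:leibniz} now give
\[
\sum_{w} \bigl( \zz^{-\rho} Z(\states^X_{\lambda,w}; \zz) \bigr)^* \Aop_{w w_0}
= \sum_{P \in \PP_{\lambda}} \wt(P)^*\, \pi_P
= \pi_{w_0} \zz^{\lambda}
= \sum_{w} D_w(\zz,\lambda)^*\, \Aop_{w w_0},
\]
and we compare coefficients.
\end{proof}

\section{Keys of Proctor patterns}
\label{sec:keys}

The key algorithm of~\cite[\S5]{BS22} colors the skeleton of a pattern and reads the left boundary.
By Lemma~\ref{lemma:coloring}, its output is the element $\key(P) \in W$ determined by
\[
\pi_P = \pi_{\key(P)\, w_0}.
\]
So the key can be computed from the equalities in $P$, without drawing a state.

\begin{corollary}
In types $B$ and $C$, we have
\[
A_w(\zz,\lambda) = \sum_{\substack{P \in \PP_{\lambda} \\ \key(P) = w}} \wt(P),
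\qquad\qquad
D_{w_0}(\zz,\lambda) = \sum_{P \in \PP_{\lambda}} \wt(P).
\]
\end{corollary}

\begin{proof}
The first formula is Theorem~\ref{thm:atom} combined with Lemmas~\ref{lemma:skeleton} and~\ref{lemma:coloring}.
For the second, apply both sides of Proposition~\ref{prop:sweep} to the constant function $1$.
This gives $D_{w_0} = \sum_P \wt(P)^*$, and $D_{w_0}$ is $W$-invariant.
\end{proof}

By Demazure's character formula~\cite{Demazure74}, $D_{w_0}(\zz,\lambda)$ is the irreducible character of highest weight $\lambda$.
The second formula is therefore the classical expression of this character as a sum over patterns~\cite{Proctor94}.
In type $B$, the two terms of a factor $\kappa(z_i) = 1 + z_i$ correspond to keeping the last entry of the relevant row or lowering it by $\frac{1}{2}$, which yields the odd orthogonal patterns.

\end{document}
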